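\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\Op}{\operatorname{Op}}

\title[Long-time error bounds and spectral convergence for kEDMD]{Long-time $L^\infty$-error bounds and spectral convergence for regularized kernel extended dynamic mode decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

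\begin{document}

\begin{abstract}
Kernel extended dynamic mode decomposition (kEDMD) replaces a nonlinear system by a matrix, whose powers are used for prediction and whose eigenvalues are read as Koopman eigenvalues. The known a priori pointwise bounds grow with the powers of an operator norm and say nothing about eigenvalues. We study kEDMD with a Mat\'ern kernel and a ridge penalty whose length scale exceeds the fill distance by a logarithmic factor. For every smooth system on a trapping region, we prove that the method is stable in the supremum norm, so that one-step errors add up without being amplified. For chaotic systems, the error grows exactly at the rate set by the maximal Lyapunov exponent. In the basins of equilibria, limit cycles and quasi-periodic tori it grows only linearly in time, and the prediction horizon is polynomial in the number of samples. If the recurrent dynamics consists of finitely many hyperbolic periodic orbits, the whole nonzero spectrum converges without pollution, and the leading eigenfunctions identify the basins of attraction.
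\end{abstract}

\maketitle

\noindent\textbf{Mathematics subject classifications (2020).} 37M99, 37C30, 47B33, 65D12, 65P99

\section{Introduction}

The Koopman operator $\K_Af=f\circ A$ of a map $A$ turns nonlinear dynamics into linear dynamics of observables \cite{Koop}. Extended dynamic mode decomposition (EDMD, \cite{WKR}) and its kernel version (kEDMD, \cite{WRK}) approximate it from snapshots $(x_i,A(x_i))$, often with a ridge penalty \cite{Kostic,BPSW}. The appeal of the resulting operator $\hK_A$ is its linearity: long forecasts are matrix powers, and the asymptotic behavior should be visible in the spectrum.

Korda and Mezi\'c \cite{KM} proved strong convergence of EDMD in $L^2$ for a fixed number of steps. The first pointwise bounds for kEDMD are due to K\"ohne, Philipp, Schaller, Schiela and Worthmann \cite{KPSSW}. For Wendland kernels with native space $\mathcal N=H^m$ and fill distance $h$, they show
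\begin{equation}\label{eq:old}
\|\K_A^n-\hK_A^n\|_{\mathcal N\to C_b}\le Ch^{m-d/2}\sum_{i=1}^n\|\K_A\|^i_{\mathcal N\to\mathcal N}.
\end{equation}
They also show that $\|\K_A\|_{\mathcal N\to\mathcal N}>1$ unless $A$ preserves the kernel. Thus \eqref{eq:old} typically becomes void after $O(\log(1/h))$ steps, even if all orbits tend to one equilibrium. Later work treats nonlinear surrogates, which return to the state space after each step \cite{BPSW}, and a posteriori multi-step bounds \cite{Conradie}. Bounds that are uniform in time are available for ergodic stochastic systems whose operator has spectral radius less than one after deflation \cite{Inz}.

Eigenvalues are more delicate, since strong convergence allows spectral pollution. Residuals can be used to discard spurious eigenvalues \cite{BCC}, and EDMD with trigonometric dictionaries converges spectrally for analytic expanding circle maps \cite{SBJ}. Closest to our spectral result is a recent theorem of Tang \cite{Tang}. For a single attracting equilibrium, he constructs a Markov estimator, different from kEDMD, whose eigenvalues converge outside a certain disc. We know of no convergence theorem for the eigenvalues of kEDMD with several attractors, although the detection of basins was one of the original demonstrations of EDMD \cite{WKR}.

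In this paper we address both problems for ridge-regularized kEDMD with the Mat\'ern kernel of $H^m$. The ridge parameter is $\lambda=\eps^{2m}$, and one may take $\eps=Ch\log(1/h)$. With this single choice we obtain the following.
\begin{itemize}
\item[(A)] \emph{Arbitrary smooth dynamics} (Theorems \ref{t:stab}, \ref{t:add} and \ref{t:lyap}). The powers of $\hK_A$ are bounded in the supremum norm as long as $n$ and the derivatives of $A^n$ stay below a power of $1/\eps$. The same holds for products along arbitrary control sequences. The spectral radius is always at most $1+C/\log(1/\eps)$. If the maximal Lyapunov exponent $\kappa$ is positive, the error for observables of smoothness $t$ is $(\eps e^{\kappa n})^t$ up to a factor $\eps^{o(1)}$, from above and from below, until it reaches order one.
\item[(B)] \emph{Equilibria, cycles and tori} (Theorem \ref{t:multi}). On compact subsets of their basins, the error is $O(n\lambda)$ for all $n\le1/\lambda$. Several attractors, saddles and sources may coexist. The horizon improves from $\log(1/h)$ to $(h\log(1/h))^{-2m}$.
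\item[(C)] \emph{Spectra} (Theorem \ref{t:spec}). If the chain recurrent set is finite and hyperbolic, all nonzero eigenvalues converge, with multiplicities, to explicit limits. If the attractors are equilibria, the eigenspace near $1$ converges to the span of the indicator functions of their basins.
\end{itemize}
No invariance of the native space is used, and $A$ need not be invertible. The difficulty is that a smoother of order higher than two has weights of both signs. Its supremum norm exceeds one, so that estimates made step by step lose an exponential factor. Two ingredients overcome this.
\begin{itemize}
\item[(i)] We compare many steps at once with a Fourier multiplier attached to the orbit. Its kernel is bounded in $L^1$, however the orbit stretches and contracts. The defects of this comparison are summable along each orbit.
\item[(ii)] After conjugation with the exponential of a Lyapunov function, the kEDMD matrices have uniformly bounded Fredholm determinants.
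\end{itemize}
The tools have a history. Equivalent kernels go back to Silverman \cite{Sil}; see also \cite{YBP}. Parametrix methods for maximum-norm stability are classical for difference schemes \cite{Wid}. The determinant inequality in Section \ref{s:prod} is a tensorized form of the elliptical potential lemma \cite{APS}. Ingredient (ii) combines Agmon-type weights with Conley's theory \cite{Con}. The limiting eigenvalues are known from Koopman theory \cite{Mez}, from weak-noise trace formulas \cite{CDMV,May}, and from the spectra of Morse--Smale flows \cite{DR}.

Section \ref{s:set} introduces the method. Sections \ref{s:stab} and \ref{s:det} develop the two ingredients, and Section \ref{s:main} derives the error bounds and the spectral theorem. Examples and conclusions follow in Sections \ref{s:ex} and \ref{s:con}. The appendix contains the proof of a kernel estimate.

\subsection*{Notation}
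Constants $c,C>0$ may change from line to line. They never depend on the data, on $\eps$ or on the number of steps. Unlabeled operator norms refer to supremum norms. The space $C_b^l$ consists of the functions with bounded continuous derivatives up to order $l$.

\section{Regularized kernel EDMD}\label{s:set}

\subsection{The approximant}
Let $\Omega\subset\R^d$ be bounded and open, and let $X\subset\Omega$ be compact. Fix an integer $m>d/2$ and put $r=2m$. The Mat\'ern function $\Phi$ is defined by $\widehat\Phi(\xi)=(1+|\xi|^2)^{-m}$. The native space of the kernel $\Phi(x-y)$ is $H^m(\R^d)$, with inner product $\langle u,v\rangle=\int u\,(1-\Delta)^mv$.

The data sites are distinct nodes $\cX=\{x_1,\dots,x_N\}\subset\Omega$ with weights $w_i>0$. We fix a density $p\in C_b^r(\Omega)$ with $\inf p>0$ and assume that $\Omega$ has a Borel partition into cells $\Omega_i$ with
\begin{equation}\label{eq:cells}
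\Omega_i\subset\overline B(x_i,h),\qquad w_i=\int_{\Omega_i}p .
\end{equation}
Every set of nodes with fill distance $h$ qualifies, with $p=1$ and the volumes of the Voronoi cells as weights. No separation of the nodes is needed. Independent samples from $p$ with equal weights $w_i=1/N$ qualify as well. On a connected Lipschitz domain with $d\ge2$, they satisfy \eqref{eq:cells} with high probability, where $h$ equals $N^{-1/d}$ up to logarithmic factors \cite{GS}.

For a bounded function $g$ on $\Omega$, let $Sg$ be the minimizer of
\[
\sum_{i=1}^Nw_i|u(x_i)-g(x_i)|^2+\lambda\langle u,u\rangle,\qquad u\in H^m(\R^d).
\]
We call $A\in C_b^{r+1}(\Omega,\R^d)$ \emph{admissible} if $\overline{A(\Omega)}\subset\operatorname{int}X$. In this case the regularized kEDMD approximant is
\[
\hK_A=S\K_A:C(X)\to C(X).
\]
On the span of the features $\Phi(\cdot-x_i)$ it is represented by the usual matrix
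\[
\bK=\big(\bK_{\cX}+\lambda\operatorname{diag}(w_i)^{-1}\big)^{-1}\bK_{A(\cX),\cX},
\]
where $\bK_\cX=(\Phi(x_i-x_j))$ and $\bK_{A(\cX),\cX}=(\Phi(A(x_i)-x_j))$. We write
\[
\lambda=\eps^r,\qquad\eta=h/\eps+\eps .
\]
A statement holds \emph{under} (R) if there is $c_0>0$ such that it holds whenever
\begin{equation}
\eps\le c_0\quad\text{and}\quad h\log(1/\eps)\le c_0\eps.\tag{R}
\end{equation}

\subsection{The equivalent kernel}
Let $G$ be the reproducing kernel of $H^m(\R^d)$ for the inner product $\lambda\langle u,v\rangle+\sum_iw_iu(x_i)v(x_i)$. Then
\begin{align}
Sg(x)&=\sum_iw_iG(x,x_i)g(x_i),\label{eq:S}\\
F(x)-SF(x)&=\lambda\int G(x,y)\,(1-\Delta)^mF(y)\,dy,\qquad F\in C_c^r(\Omega).\label{eq:bias}
\end{align}
For $p_0>0$, define the even function $\Gamma_{p_0}$ by $\widehat\Gamma_{p_0}(\xi)=(p_0+|\xi|^r)^{-1}$. The next lemma is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:G}
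Let $X'\subset\Omega$ be compact and let $\eta$ be sufficiently small. For $x\in X'$, $y\in\Omega$ and $z=(y-x)/\eps$,
\[
|\eps^dG(x,y)-\Gamma_{p(x)}(z)|\le C\eta e^{-c|z|},\qquad
\eps^d|G(x,y)|+\eps^{d+1}|\nabla_xG(x,y)|\le Ce^{-c|z|}.
\]
The gradient bound is understood almost everywhere; $G(\cdot,y)$ is Lipschitz.
\end{lemma}

By \eqref{eq:cells} and \eqref{eq:S}, we obtain on $X'$
\begin{equation}\label{eq:loc}
|Sg(x)|+\eps|\nabla Sg(x)|\le C\eps^{-d}\sum_iw_ie^{-c|x-x_i|/\eps}|g(x_i)|\le C\|g\|_\infty .
\end{equation}
Functions on an open set $U\subset\Omega$ are extended by zero before $S$ is applied. For compact $X'\subset U$, a cutoff together with \eqref{eq:bias} and \eqref{eq:loc} gives
\begin{equation}\label{eq:cons}
\|F-SF\|_{C(X')}\le C\lambda\|F\|_{C_b^r(U)} .
\end{equation}

\section{Stability in the supremum norm}\label{s:stab}

\subsection{One step along an orbit}
Let $\mathbb Y$ be the product of a Euclidean space and a compact abelian Lie group, which may be trivial. If $d'=\dim\mathbb Y$, then $\R^{d'}$ acts on $\mathbb Y$ by translations. For a Schwartz function $s$ on $\R^{d'}$ and a bounded Borel function $f$ on $\mathbb Y$, set
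\[
\Op(s)f(w)=\int f(w+\eps v)\,\check s(v)\,dv,\qquad\text{where }s(\xi)=\int e^{i\xi\cdot v}\check s(v)\,dv .
\]
Let $\chi(\xi)=\chi_1(\xi/R)$, where $\chi_1$ is a fixed smooth function supported in the unit ball with $\chi_1(0)=1$. Then
\begin{equation}\label{eq:first}
\|\Op(\chi)f-f\|_\infty\le C\eps\operatorname{Lip}(f)/R .
\end{equation}

Let $U\subset\Omega$ be open and $X'\subset U$ compact. Consider a finite, possibly empty, list of $C^r$-functions $b_j:U\to\R^{d\times d'}$ such that
\begin{equation}\label{eq:growth}
|b_1(y)\xi|\le\Lambda|\xi|,\qquad|b_{j+1}(y)\xi|\le\Lambda|b_j(y)\xi| .
\end{equation}
With $q(v)=(1+|v|^r)^{-1}$, its \emph{amplitude} and its \emph{norm} are
\[
a(y,\xi)=\chi(\xi)\prod_jq(b_j(y)\xi),\qquad
\|\xi\|_y=\Big(|\xi|^r+\sum_j|b_j(y)\xi|^r\Big)^{1/r}.
\]
The constants in the next lemma depend on $\Lambda$ and $R$, but not on the length of the list.

\begin{lemma}\label{l:step}
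{\rm(a)} Let $y\in U$ and $\omega_y=\max_{|\xi|=1}\|\xi\|_y$. For every $\nu\ge0$,
\[
\int(1+|v|/\omega_y)^\nu\,|\check a(y,v)|\,dv\le C_\nu .
\]
{\rm(b)} Let $\eta$ be small, $\psi\in C^r(U,\mathbb Y)$, $x\in X'$, and $\eps\le\gamma\le\sigma\le\Lambda$. Suppose that for all $y\in U$ and all $\xi$,
\begin{align}
|D\psi(x)^\top\xi|&\le\Lambda\sigma\|\xi\|_x,\label{eq:H1}\\
\eps^{l-1}|\xi\cdot D^l\psi(y)|&\le\Lambda\gamma\sigma^{l-1}\|\xi\|_x\qquad(2\le l\le r),\label{eq:H2}\\
\eps^l\Big(\sum_j|D^lb_j(y)\xi|^r\Big)^{1/r}&\le\Lambda\gamma^l\|\xi\|_x\qquad(1\le l\le r).\label{eq:H3}
\end{align}
Put $F(y)=\Op(a(y,\cdot))f(\psi(y))$ and $a^+(\xi)=q\big(p(x)^{-1/r}D\psi(x)^\top\xi\big)a(x,\xi)$. Then
\[
|SF(x)-\Op(a^+)f(\psi(x))|\le C(\eta\sigma^r+\gamma\sigma^{r-1})\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that for $|\xi|\le R$ and every $\nu\in\mathbb N$,
\begin{equation}\label{eq:decay}
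\prod_jq(b_j(y)\xi)\le C_\nu(1+\|\xi\|_y)^{-\nu}.
\end{equation}
Let $t_j=|b_j(y)\xi|^r$ and $\Sigma=\sum t_j$. We may assume that $\Sigma$ is large. If all $t_j\le\sqrt\Sigma$, then $\sum\log(1+t_j)\ge c\sqrt\Sigma$ by concavity. Otherwise some $t_j$ exceeds $\sqrt\Sigma$. By \eqref{eq:growth}, this $j$ is larger than $2\nu$, and the $2\nu$ preceding terms are at least $c_\nu\sqrt\Sigma$. In both cases $\prod(1+t_j)\ge c_\nu\Sigma^\nu$.

\smallskip\noindent\textbf{Step 2.} Fix $x\in U$ and write $\|\cdot\|=\|\cdot\|_x$. For a function $s(z,\xi)$, consider the $\xi$-derivatives $\partial_{v_1}\cdots\partial_{v_k}s$ with $k\ge0$ and $\|v_i\|\le1$. We write $s=\cO(t)$ if each is bounded by $t$ times a polynomial in $|z|$ and $\|\xi\|$. We write $s=\cS(t)$ if, in addition, they decay faster than any power of $\|\xi\|$. All these bounds are to be uniform in the list.

By John's ellipsoid theorem, a linear change of the variable $\xi$ makes $\|\cdot\|$ Euclidean up to the factor $\sqrt{d'}$. Such a change preserves the $L^1$-norm of the inverse Fourier transform. Integration by parts therefore gives
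\begin{equation}\label{eq:john}
s(\xi)=\cS(t)\quad\Longrightarrow\quad\int(1+|v|/\omega_x)^\nu|\check s(v)|\,dv\le C_\nu t .
\end{equation}

The function $\phi(v)=\log(1+|v|^r)$ is smooth, and $|D^k\phi(v)|\le C_k|v|^{\max(r-k,0)}$ for $k\ge1$. Hence any derivative of $\phi(b_j\xi)$ is bounded by a sum of products of at least $r$ factors. Each factor has the form $|b_j\xi|$ or $|b_jv_i|$, possibly with derivatives falling on $b_j$. H\"older's inequality in $j$ shows that $Q(x,\xi):=\sum_j\phi(b_j(x)\xi)=\cO(1)$. By \eqref{eq:decay}, $a=\chi e^{-Q}=\cS(1)$. This proves (a).

\smallskip\noindent\textbf{Step 3.} Now assume the hypotheses of (b). Let $\theta$ be a smooth cutoff that equals one near $0$ and has sufficiently small support, depending only on $\Lambda$, $X'$ and $U$. On the support of $\theta(\gamma z)$ we have $x+\eps z\in U$, and by \eqref{eq:H3} the norm $\|\cdot\|_{x+\eps z}$ agrees with $\|\cdot\|$ up to a factor $2$. By (a) and \eqref{eq:loc}, replacing $F(x+\eps z)$ by $\theta(\gamma z)F(x+\eps z)$ changes $SF(x)$ by at most $Ce^{-c/\gamma}\|f\|_\infty\le C\gamma^r\|f\|_\infty$.

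Put $\omega=D\psi(x)^\top\xi$. Then
\[
\theta(\gamma z)F(x+\eps z)=\Op\big(e^{iz\cdot\omega}H(z,\cdot)\big)f(\psi(x)),\qquad
H=\theta(\gamma z)\,e^{i\varphi}\,a(x+\eps z,\xi),
\]
where $\varphi=\eps^{-1}\xi\cdot(\psi(x+\eps z)-\psi(x))-z\cdot\omega$, with $\psi$ lifted locally to $\R^{d'}$. We have $\omega=\cO(\sigma)$ by \eqref{eq:H1}. By \eqref{eq:H2} and Taylor's formula, $\varphi=\cO(1)$ and $D_z^l\varphi=\cO(\gamma\sigma^{l-1})$ for $1\le l\le r$. By \eqref{eq:H3} and H\"older's inequality as in Step 2, $D_z^lQ(x+\eps z,\xi)=\cO(\gamma^l)$. Consequently,
\[
H=\cS(1),\qquad D_z^lH=\cS(\gamma\sigma^{l-1})\quad(1\le l\le r),\qquad H(z,\xi)-a(x,\xi)=\cS(\gamma).
\]
Since $\eps\le\gamma\le\sigma$, Leibniz' rule yields
\begin{equation}\label{eq:leib}
(\eps^2-\Delta_z)^m\big(e^{iz\cdot\omega}H\big)=|\omega|^re^{iz\cdot\omega}a(x,\xi)+\cS(\gamma\sigma^{r-1}).
\end{equation}

\smallskip\noindent\textbf{Step 4.} We apply \eqref{eq:bias} to the truncated function. Thus we integrate \eqref{eq:leib} against $\eps^dG(x,x+\eps z)$, which we may redefine to be $\Gamma_{p(x)}(z)$ for $x+\eps z\notin\Omega$. By Lemma \ref{l:G}, the integral equals
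\[
\frac{|\omega|^r}{p(x)+|\omega|^r}\,a(x,\xi)+\cS(\eta\sigma^r+\gamma\sigma^{r-1}).
\]
The first term is $a(x,\xi)-a^+(\xi)$. Now (b) follows from \eqref{eq:john}.
\end{proof}

\subsection{Products of kEDMD operators}\label{s:prod}
We allow a different map in each step, as for a control system with a given input sequence. For admissible maps $A_1,\dots,A_n$, put $A_{i,k}=A_k\circ\dots\circ A_{i+1}$ and $A_{k,k}=\mathrm{id}$.

\begin{theorem}\label{t:stab}
Let $0<\vartheta<1$. Suppose that $\|DA_j\|_\infty\le\Lambda$ for all $j$, and that $L\ge1$ satisfies
\[
\|D^lA_{i,k}\|_\infty\le L^l\quad(1\le l\le r+1,\ 0\le i<k\le n),\qquad n^{1/m}L^4\le\eps^{-\vartheta}.
\]
Then, under {\rm(R)},
\[
\|\hK_{A_1}\cdots\hK_{A_n}\|_{C(X)\to C(X)}\le C .
\]
The constants $c_0$ and $C$ depend only on $\Omega$, $X$, $m$, $p$, $\Lambda$ and $\vartheta$.
\end{theorem}

\begin{proof}
Let $T_j=\K_{A_j}S$ act on the bounded functions on $\Omega$, and put $T_{i,k}=T_{i+1}\cdots T_k$ and $T_{k,k}=I$. The product in the theorem equals $ST_{0,n-1}\K_{A_n}$, so it suffices to bound the $T_{i,k}$. Set $\delta=(1-\vartheta)/4$ and $\gamma=\eps^\delta n^{-1/r}$. The hypothesis implies
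\begin{equation}\label{eq:gamma}
\eps^{1/2}L\le\gamma,\qquad\eps n^{1/r}L^4\le\eps^{3\delta}\gamma,\qquad nL^r\le\eps^{-m}.
\end{equation}

\smallskip\noindent\textbf{Step 1. The parametrix.} For $i<k$ and $y\in\Omega$, let $M_j=DA_{j,k}(A_{i,j}y)^\top$. The list $p(A_{i,j}y)^{-1/r}M_j$, $j=k-1,\dots,i+1$, satisfies \eqref{eq:growth} with a constant depending on $\Lambda$ and $p$. Let $a_{i,k}$ be its amplitude, with $\mathbb Y=\R^d$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $X$, and define
\[
V_{i,k}g(y)=\Op(a_{i,k}(y,\cdot))(\zeta Sg)(A_{i,k}y),\qquad V_{k,k}=I,\qquad E_{i,k}=T_{i+1}V_{i+1,k}-V_{i,k}.
\]
By \eqref{eq:loc} and \eqref{eq:first}, we can fix $R$ so that $\|E_{i,i+1}\|\le1/8$. Lemma \ref{l:step}(a) then gives $\|V_{i,k}\|\le C$.

For $k\ge i+2$ put
\[
\beta_{i,k}(y)^r=\max_{\xi\ne0}\frac{|M_{i+1}\xi|^r}{|M_{i+2}\xi|^r+\dots+|M_k\xi|^r}\le\Lambda^r .
\]
We apply Lemma \ref{l:step}(b) to the list of $a_{i+1,k}$, with $x=A_{i+1}y$, $\psi=A_{i+1,k}$ and $\sigma=\beta_{i,k}(y)+\gamma$. Then $a^+=a_{i,k}(y,\cdot)$, and \eqref{eq:H1} holds by the definition of $\beta_{i,k}$. The chain rule bounds the $l$-th derivatives of the members of the list by $CL^{2l+1}$. Hence \eqref{eq:H2} and \eqref{eq:H3} follow from \eqref{eq:gamma}. Distinguishing whether or not $\sigma\ge n^{-1/r}$, we see that $\gamma\sigma^{r-1}\le\eps^\delta(\sigma^r+1/n)$. Therefore
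\begin{equation}\label{eq:defect}
|E_{i,k}g(y)|\le C(\eta+\eps^\delta)\big(\beta_{i,k}(y)^r+1/n\big)\|g\|_\infty .
\end{equation}

\smallskip\noindent\textbf{Step 2. Summation along one orbit.} We claim that
\begin{equation}\label{eq:pot}
\sum_{j=i}^{k-2}\beta_{j,k}(A_{i,j}y)^r\le C\log(1/\eps).
\end{equation}
Put $N_j=(M_j^\top M_j)^{\otimes m}$ and $\Sigma_j=N_j+\dots+N_k$. Then $\Sigma_j\ge N_k=I$, and $|M_j\xi|^r$ is the quadratic form of $N_j$ evaluated at $\xi^{\otimes m}$. Thus
\[
1+\beta_{j,k}(A_{i,j}y)^r\le1+\big\|\Sigma_{j+2}^{-1/2}N_{j+1}\Sigma_{j+2}^{-1/2}\big\|\le\frac{\det\Sigma_{j+1}}{\det\Sigma_{j+2}} .
\]
The product over $j$ telescopes and is at most $(nL^r)^{d^m}$. Since $\beta_{j,k}\le\Lambda$, taking logarithms proves \eqref{eq:pot}.

\smallskip\noindent\textbf{Step 3. Truncation.} For $i<k$, both $V_{i,k}g(y)$ and $E_{i,k}g(y)$ are linear combinations of the values $g(x_j)$. Split $V_{i,k}=V'_{i,k}+V''_{i,k}$ and $E_{i,k}=E'_{i,k}+E''_{i,k}$, where the first parts retain the nodes with
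\[
|x_j-A_{i,k}y|\le\ell:=\eps^{1-\delta}n^{1/r}L .
\]
Let $V'_{k,k}=I$. Up to a weight $O(\eps^\nu)$, for any $\nu$, the smoother $S$ displaces a point by at most $\eps^{1-\delta}/4$ and $\Op(a_{i,k})$ by at most $\ell/4$. This follows from \eqref{eq:loc} and Lemma \ref{l:step}(a). Since the maps $A_{j,k}$ are $L$-Lipschitz on small balls centered in $X$, we get $\|V''_{i,k}\|+\|E''_{i,k}\|\le C_\nu\eps^\nu$.

We collect all these operators in upper triangular block matrices $\mathsf T,\mathsf V,\mathsf E,\dots$, indexed by $0\le i\le k\le n$, where $\mathsf E$ has zero diagonal. Let $|\cdot|$ denote the largest norm of a block. Telescoping gives $\mathsf T=\mathsf V+\mathsf T\mathsf E$, and hence
\begin{equation}\label{eq:duh}
\mathsf T=(\mathsf V'+\mathsf V''+\mathsf T\mathsf E'')\sum_{s\ge0}(\mathsf E')^s .
\end{equation}

\smallskip\noindent\textbf{Step 4. Chains stay close to one orbit.} Let $s_0=\lceil\eps^{-\delta}\rceil$ and $s\le s_0$. Expand the $(i,k)$-block of $(\mathsf E')^s$ or of $\mathsf V'(\mathsf E')^s$ at a point $y$. This gives a sum over times $i=i_0\le i_1\le\cdots$ and points $y=y^0,y^1,\dots$ with $|y^l-A_{i_{l-1},i_l}y^{l-1}|\le\ell$. For $l\le s_0$ and $j\ge i_l$ it follows that
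\[
|A_{i_l,j}y^l-A_{i,j}y|\le s_0L\ell .
\]
The matrices $M_j$ along these two orbits thus differ by at most $s_0L^3\ell$, which is at most $\gamma$ by \eqref{eq:gamma}. As $n^{1/r}\gamma\le1/2$, we conclude that
\[
\beta_{i_l,k'}(y^l)\le2\beta_{i_l,k'}(A_{i,i_l}y)+2\gamma\qquad(k'\ge i_l+2).
\]
By \eqref{eq:defect}, at every point that such a chain visits at time $j$, the absolute row sum of $E'_{j,k'}$ is at most
\[
e_{j,k'}=\begin{cases}1/8,&k'=j+1,\\ C(\eta+\eps^\delta)\big(\beta_{j,k'}(A_{i,j}y)^r+1/n\big),&k'\ge j+2.\end{cases}
\]
These numbers depend only on the orbit of $y$. By \eqref{eq:pot} and (R), the matrix $(e_{j,k'})$ has column sums at most $1/4$. Therefore
\[
|(\mathsf E')^s|\le4^{-s},\qquad|\mathsf V'(\mathsf E')^s|\le C4^{-s}\qquad(s\le s_0).
\]
For larger $s$, cut the product into pieces of length $s_0$. Each cut costs a factor $n+1\le2^{s_0}$. So both bounds hold for all $s$, with $2^{-s}$ in place of $4^{-s}$. Now \eqref{eq:duh} gives
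\[
|\mathsf T|\le C+C_\nu(n+1)^2\eps^\nu(1+|\mathsf T|).
\]
Taking $\nu=2m+1$ completes the proof.
\end{proof}

\subsection{Equilibria, limit cycles and tori}
Near a non-chaotic attractor, a different target space $\mathbb Y$ flattens the attractor and gives a longer time of stability. From now on, $A$ is a single admissible map.

\begin{definition}\label{d:reg}
An open set $U\subset\Omega$ with $\overline{A(U)}\subset U$ is a \emph{regular basin} if there are a compact abelian Lie group $\mathbb G$, an element $\alpha\in\mathbb G$, maps $\Theta\in C_b^{r+1}(U,\mathbb G)$ and $\iota\in C^{r+1}(\mathbb G,U)$, and $\varrho<1$ such that
\[
\Theta\circ\iota=\mathrm{id},\qquad\Theta\circ A=\Theta+\alpha,\qquad\|A^n-\iota(\Theta+n\alpha)\|_{C_b^{r+1}(U)}\le C\varrho^n\quad(n\ge0).
\]
Its \emph{attractor} is $\iota(\mathbb G)$.
\end{definition}

Every compact subset of the basin of attraction of a linearly stable fixed point lies in a regular basin with trivial $\mathbb G$. For the time-$\Delta t$ map of a $C^\infty$-flow, the same is true for linearly stable limit cycles, and for normally attracting tori on which the flow is smoothly conjugate to a linear one. There $\Theta$ is the asymptotic phase, which is smooth because the motion on the attractor is isometric \cite{HPS}.

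\begin{proposition}\label{p:reg}
Let $U$ be a regular basin, and let $T_U=\K_AS$ act on the bounded functions on $U$. Under {\rm(R)}, for $n\le1/\lambda$ and $f\in C_b^r(\R^d)$,
\[
\|T_U^n\|\le C,\qquad\|T_U^n\K_Af-\K_A^{n+1}f\|_{C_b(U)}\le Cn\lambda\|f\|_{C_b^r}.
\]
\end{proposition}

\begin{proof}
Let $\mathbb Y=\mathbb G\times\R^d$ and $\Psi=(\Theta,\mathrm{id}-\iota\circ\Theta):U\to\mathbb Y$. The Lipschitz map $\pi(w',w'')=\iota(w')+w''$ is a left inverse of $\Psi$. Put
\[
\psi_j=\Psi\circ A^j=\big(\Theta+j\alpha,\ A^j-\iota(\Theta+j\alpha)\big).
\]
For $J\ge1$, let $a_J$ be the amplitude of the list
\[
b_j(y)=p(A^{J-j}y)^{-1/r}D\psi_j(A^{J-j}y)^\top,\qquad1\le j<J,
\]
which satisfies \eqref{eq:growth}. With $\zeta$ as before, define
\[
V_Jg(y)=\Op(a_J(y,\cdot))\big((\zeta Sg)\circ\pi\big)(\psi_J(y)),\qquad V_0=I,\qquad E_J=T_UV_{J-1}-V_J .
\]
Again we fix $R$ so that $\|E_1\|\le1/8$, and we have $\|V_J\|\le C$.

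Let $\xi'$ be the component of $\xi$ along $\mathbb G$. The derivatives of the iterates of $A$ are uniformly bounded on $U$. Hence, for $1\le l\le r$,
\[
|\xi\cdot D^l\psi_j|+|D^lb_j\xi|\le C(|\xi'|+\varrho^j|\xi|).
\]
Near the attractor, $D\Theta$ is uniformly surjective. For large $J$ and $J/4\le j\le3J/4$, we thus have $|b_j(y)\xi|\ge c|\xi'|-C\varrho^{J/4}|\xi|$. Summing over these $j$ gives
\[
J^{1/r}|\xi'|\le C\|\xi\|_y ,
\]
which is trivial for bounded $J$. So, for $J\le1/\lambda$, Lemma \ref{l:step}(b) applies with $X'=\overline{A(U)}$, $\psi=\psi_J$, $\gamma=\eps$ and $\sigma=J^{-1/r}$. It yields
\[
\|E_{J+1}\|\le C\big(\eta J^{-1}+\eps J^{1/r-1}\big).
\]
Under (R), $\sum_{J\le c/\lambda}\|E_J\|\le1/2$ for a small $c>0$. The identity $T_U^n=V_n+\sum_{J=1}^nT_U^{n-J}E_J$ then bounds $\|T_U^n\|$ for $n\le c/\lambda$. Submultiplicativity extends the bound to $n\le1/\lambda$. Finally,
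\[
T_U^n\K_Af-\K_A^{n+1}f=\sum_{j=0}^{n-1}T_U^j\K_A(S-I)\K_A^{n-j}f,
\]
and each term is at most $C\lambda\|f\|_{C^r_b}$ by \eqref{eq:cons}.
\end{proof}

\section{Determinants of kEDMD matrices}\label{s:det}

The matrix $\bK$ is similar to the matrix $\bT$ of $\K_AS$ on nodal values, whose entries are
\[
\bT_{ij}=w_jG(Ax_i,x_j).
\]
For $Z\subset\Omega$, let $\bT_Z$ be its principal submatrix on the nodes in $Z$.

A \emph{$\delta$-chain} is a sequence with $|y_{j+1}-Ay_j|<\delta$. A point of $X$ is \emph{chain recurrent} if it lies on a closed $\delta$-chain in $X$ for every $\delta>0$. A periodic orbit $o$ of minimal period $n_o$ is \emph{hyperbolic} if none of the eigenvalues $\mu_1,\dots,\mu_d$ of $DA^{n_o}$ on $o$ has modulus one. In this case we put, with $0^0=1$,
\begin{equation}\label{eq:res}
\mu_{o,\alpha}=\prod_{|\mu_j|<1}\mu_j^{\alpha_j}\prod_{|\mu_j|>1}|\mu_j|^{-1}\mu_j^{-\alpha_j},\qquad\alpha\in\mathbb N_0^d .
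\end{equation}
For a finite union $P$ of such orbits, define the entire function
\[
d_P(z)=\prod_{o\subset P}\prod_\alpha\big(1-z^{n_o}\mu_{o,\alpha}\big).
\]
Expanding geometric series shows that, near $z=0$,
\begin{equation}\label{eq:dP}
d_P(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\sum_{y\in P,\,A^ny=y}\frac1{|\det(I-DA^n(y))|}\Big).
\end{equation}

\begin{proposition}\label{p:det}
Let $Z\subset\Omega$. Suppose that the chain recurrent points in $\overline Z$ form a finite, possibly empty, union $P\subset\operatorname{int}Z$ of hyperbolic periodic orbits. Then
\[
\det(I-z\bT_Z)\to d_P(z)\qquad(\eta\to0),
\]
locally uniformly in $\mathbb C$. For every $\delta>0$ and every compact set on which $d_P$ has no zero, $\|(I-z\bT_Z)^{-1}\|\le Ce^{\delta/\eps}$ on that set once $\eta$ is small.
\end{proposition}

\begin{proof}
\textbf{Step 1. A Lyapunov function.} Let $\rho(y)=\min(1,\operatorname{dist}(y,P))$. We claim that all finite sequences in $Z$ satisfy
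\begin{equation}\label{eq:chain}
\sum_j\rho(y_j)\le C_1+C_1\sum_j|y_{j+1}-Ay_j| .
\end{equation}
Near each point of $P$, take a large multiple of $|y_s|-|y_u|$. Here $y_s$ and $y_u$ are the stable and unstable components of the displacement, measured in adapted norms. After extension, this gives a bounded Lipschitz function $\mathcal L_0$ with $\mathcal L_0(y)-\mathcal L_0(Ay)\ge\rho(y)$ on an open neighborhood $O$ of $P$. Hence
\[
\rho(y_j)\le\mathcal L_0(y_j)-\mathcal L_0(y_{j+1})+C|y_{j+1}-Ay_j|+C\mathbf 1_{Z\setminus O}(y_j).
\]
It remains to count the visits to $Z\setminus O$. No point of the compact set $(\overline Z\cap X)\setminus O$ is chain recurrent. So for some $\delta_0>0$, this set is covered by finitely many balls that no $\delta_0$-chain in $X$ visits twice. For small $\delta_0$, a $\delta_0$-chain lies in $X$ after its first step, and thus visits $Z\setminus O$ a bounded number of times. Cutting the sequence at its jumps of size at least $\delta_0$ proves \eqref{eq:chain}.

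Now define
\[
\mathcal L(y)=\sup\Big\{\sum_j\rho(y_j)-C_1|y-y_0|-C_1\sum_j|y_{j+1}-Ay_j|\Big\},
\]
where the supremum is over all finite sequences $y_0,y_1,\dots$ in $Z$, and the empty sequence has value $0$. Then $0\le\mathcal L\le C_1$, and $\mathcal L$ is $C_1$-Lipschitz. Prepending $y$ to a sequence shows that $\mathcal L(Ay)\le\mathcal L(y)-\rho(y)$ for $y\in Z$.

\smallskip\noindent\textbf{Step 2. Uniform bounds.} For small $\delta>0$, conjugate $\bT_Z$ by setting
\[
\widetilde\bT_{ij}=e^{-\delta\mathcal L(x_i)/\eps}\,\bT_{ij}\,e^{\delta\mathcal L(x_j)/\eps}.
\]
Since $\mathcal L(x_j)-\mathcal L(x_i)\le C_1|x_j-Ax_i|-\rho(x_i)$, Lemma \ref{l:G} gives
\begin{equation}\label{eq:agmon}
|\widetilde\bT_{ij}|\le C\eps^{-d}w_j\,e^{-\delta\rho(x_i)/\eps}e^{-c|x_j-Ax_i|/\eps},\qquad\sum_i\eps^{-d}w_ie^{-\delta\rho(x_i)/\eps}\le C_\delta .
\end{equation}
We expand $\det(I-z\widetilde\bT)$ in principal minors. By Hadamard's inequality, the coefficient of $z^k$ is at most $(CC_\delta)^kk^{k/2}/k!$ in modulus. Hence the determinants form a normal family on $\mathbb C$.

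The same estimate applies to Fredholm's series for the first minors. It shows that the $(i,j)$-entry of
\[
\det(I-z\widetilde\bT)\,\big((I-z\widetilde\bT)^{-1}-I\big)
\]
is $O(\eps^{-d}w_j)$, locally uniformly in $z$. Undoing the conjugation costs a factor $e^{\delta C_1/\eps}$. As $\delta$ is arbitrary, the resolvent bound will follow from the convergence of the determinants.

\smallskip\noindent\textbf{Step 3. Traces.} Fix $n$, and write $\operatorname{tr}\bT_Z^n$ as a sum over cyclic $n$-tuples of nodes. By \eqref{eq:agmon}, the tuples containing a node at distance more than $s\eps$ from $P$ contribute $O(e^{-\delta s/2})$. Among the others, only those that follow the orbit of some $y\in P$ with $A^ny=y$ are not exponentially small. Write their nodes as $A^jy+\eps z_j$, and put $B_j=DA(A^jy)$ and $p_j=p(A^jy)$. By Lemma \ref{l:G} and \eqref{eq:cells}, their contribution is a Riemann sum up to $o(1)$. Letting $\eta\to0$ and then $s\to\infty$, we obtain the limit
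\[
\int\prod_{j\in\mathbb Z/n}p_{j+1}\Gamma_{p_{j+1}}(z_{j+1}-B_jz_j)\,dz=\frac1{|\det(I-DA^n(y))|}.
\]
Here we substituted $z_{j+1}-B_jz_j$ as new variables and used $\int p_j\Gamma_{p_j}=1$. By \eqref{eq:dP}, the Taylor coefficients of the determinants converge to those of $d_P$. Normality completes the proof.
\end{proof}

\section{Uniform error bounds and spectral convergence}\label{s:main}

For $0<t<r$, let $\cC^t$ be the H\"older--Zygmund space on $\R^d$, and let $\cC^r=C_b^r(\R^d)$. The native space embeds into $\cC^{m-d/2}$. So for $t=m-d/2$ our bounds apply to the observables in \eqref{eq:old}, with the same power of $h$ up to a logarithm. By real interpolation, for a linear operator $B$ and $\tau>0$,
\begin{equation}\label{eq:interp}
\|Bf\|\le M\min\big(\|f\|_\infty,\ \tau^r\|f\|_{\cC^r}\big)\quad\Longrightarrow\quad\|Bf\|\le CM\tau^t\|f\|_{\cC^t}.
\end{equation}

\subsection{Arbitrary dynamics}

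\begin{theorem}\label{t:add}
Under the hypotheses of Theorem \ref{t:stab}, every $f\in C(X)$ satisfies
\[
\|\hK_{A_1}\cdots\hK_{A_n}f-f\circ A_{0,n}\|_{C(X)}\le C\sum_{j=0}^{n-1}\|(I-S)(f\circ A_{j,n})\|_{C(X)} .
\]
For $f\in\cC^t$ with $0<t\le r$, the left-hand side is at most $C(n^{1/r}L\eps)^t\|f\|_{\cC^t}$.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:tele}
\hK_{A_1}\cdots\hK_{A_n}f-f\circ A_{0,n}=\sum_{j=0}^{n-1}\hK_{A_1}\cdots\hK_{A_j}(S-I)(f\circ A_{j,n}).
\end{equation}
The first claim follows from Theorem \ref{t:stab}. The second follows from \eqref{eq:cons}, the chain rule and \eqref{eq:interp}.
\end{proof}

For a single map, define the maximal Lyapunov exponent and the worst-case error by
\[
\kappa=\lim_{n\to\infty}\tfrac1n\log\|DA^n\|_\infty,\qquad\mathcal E_n^t=\|\hK_A^n-\K_A^n\|_{\cC^t\to C(X)}.
\]

\begin{theorem}\label{t:lyap}
Let $A$ be admissible and $0<t\le r$. Under {\rm(R)}, the following hold.
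\begin{itemize}
\item[\rm(a)] For all $n$, we have $\|\hK_A^n\|\le C\exp\big(Cn/\log(1/\eps)\big)$. In particular, every eigenvalue of $\bK$ has modulus at most $1+C/\log(1/\eps)$.
\item[\rm(b)] If $\kappa'>\max(\kappa,0)$, then $\mathcal E_n^t\le C(\eps e^{\kappa'n})^t$ for all $n$, once $\eps\le\eps_0(\kappa',t)$.
\item[\rm(c)] If $\kappa>0$, $\tau>0$ and $n=\lceil\tau\log(1/\eps)\rceil$, then
\[
\mathcal E_n^t=\eps^{\,t\max(1-\tau\kappa,\,0)+o(1)}\qquad(\eps\to0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa''>\max(\kappa,0)$. The derivative $D^lA^{n+1}$ equals $(DA\circ A^n)D^lA^n$ plus products of lower derivatives of $A^n$ of total order $l$. Induction on $l$ and variation of constants give
\begin{equation}\label{eq:higher}
\|D^lA^n\|_\infty\le Ce^{l\kappa''n}\qquad(1\le l\le r+1).
\end{equation}

(a) By \eqref{eq:higher}, Theorem \ref{t:stab} applies to all $n\le c\log(1/\eps)$. Now use submultiplicativity.

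(b) Take $\kappa''<\kappa'$ and $\delta=t(\kappa'-\kappa'')$. For small $\eps$, (a) gives $\|\hK_A^j\|\le Ce^{\delta n}$ for $j\le n$. By \eqref{eq:tele}, \eqref{eq:cons} and \eqref{eq:higher}, $\mathcal E_n^r\le Ce^{\delta n}(\eps e^{\kappa''n})^r$. The claim follows from \eqref{eq:interp}.

(c) The upper bound follows from (a) and (b). For the lower bound, note that $DA^{n+1}=(DA^n\circ A)DA$. So there are $x\in A(\Omega)$ and a unit vector $v$ with $|DA^n(x)v|=\eps^{-\tau\kappa+o(1)}$. Fix $\delta>0$, and let $x'=x+\eps^{\max(1,\tau\kappa)+\delta}v$, which lies in $X$ for small $\eps$. Taylor's formula and \eqref{eq:higher} give
\[
s:=|A^nx'-A^nx|=\eps^{\max(1-\tau\kappa,0)+\delta+o(1)}.
\]
Choose a bump function $f$ with $0\le f\le1$, $f(A^nx)=1$, $f(A^nx')=0$ and $\|f\|_{\cC^t}\le Cs^{-t}$. By (a) and \eqref{eq:loc},
\[
|\hK_A^nf(x)-\hK_A^nf(x')|\le C|x-x'|/\eps\to0 .
\]
The error is therefore at least $1/3$ at $x$ or at $x'$. Hence $\mathcal E_n^t\ge cs^t$, and $\delta$ was arbitrary.
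\end{proof}

For chaotic systems, the prediction horizon of the method is thus $(1+o(1))\kappa^{-1}\log(1/\eps)$, whatever the order of the kernel.

\subsection{Multistable systems}
A saddle or a source makes $\kappa$ positive. The next theorem shows that this does not affect predictions inside the basins.

\begin{theorem}\label{t:multi}
Let $A$ be admissible. Suppose that its chain recurrent set is the disjoint union of the attractors of regular basins $U_1,\dots,U_J$ and of a finite, possibly empty, union $P$ of non-attracting hyperbolic periodic orbits. Let $Y\subset X$ be a compact subset of $U=\bigcup_jU_j$, and let $0<t\le r$. Under {\rm(R)}, for all $n\le1/\lambda$,
\[
\|\hK_A^n\|_{C(X)\to C(Y)}\le C,\qquad\|\hK_A^nf-\K_A^nf\|_{C(Y)}\le C(n\lambda)^{t/r}\|f\|_{\cC^t}.
\]
\end{theorem}

\begin{proof}
The sets $U_j$ are disjoint, and $P$ does not meet $\overline U$. Put $Z=\Omega\setminus U$. Let $\bT'$ arise from $\bT$ by deleting, for each $j$, the entries with row in $U_j$ and column outside $U_j$. Since $\overline{A(U_j)}\subset U_j$, Lemma \ref{l:G} gives
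\begin{equation}\label{eq:leak}
\|\bT-\bT'\|\le Ce^{-c/\eps}.
\end{equation}
The matrix $\bT'$ is block triangular, with diagonal blocks $\bT_{U_j}$ and $\bT_Z$. The powers of $\bT_{U_j}$ are bounded for $n\le1/\lambda$ by Proposition \ref{p:reg}.

Each orbit in $P$ has an expanding direction. By \eqref{eq:res}, $d_P$ has no zero in a disc $|z|\le1/\varrho_1$ with $\varrho_1<1$. Proposition \ref{p:det} and Cauchy's formula give $\|\bT_Z^n\|\le C_\delta e^{\delta/\eps}\varrho_1^n$ for any fixed $\delta>0$. Hence $\|(\bT')^n\|\le C_\delta e^{\delta/\eps}$ for $n\le1/\lambda$. If $\delta$ is small compared with $c$ in \eqref{eq:leak}, telescoping shows that $\|\bT^n-(\bT')^n\|\le Ce^{-c'/\eps}$ for these $n$.

Now $\hK_A^nf=S\bT^{n-1}\K_Af$. On $Y\cap U_j$, the nodes outside $U_j$ have exponentially small weight in $S$. Decreasing $\delta$ if necessary, we obtain there
\[
\hK_A^nf=ST_{U_j}^{n-1}\K_Af+O(e^{-c''/\eps})\|f\|_\infty .
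\]
Proposition \ref{p:reg}, \eqref{eq:loc} and \eqref{eq:cons} give the first bound, and the second for $t=r$. The general case follows from \eqref{eq:interp}.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}

\begin{theorem}\label{t:spec}
Let $A$ be admissible, and suppose that its chain recurrent set is a finite union $P$ of hyperbolic periodic orbits.
\begin{itemize}
\item[\rm(a)] As $\eps\to0$ and $h/\eps\to0$, we have $\det(I-z\bK)\to d_P(z)$ locally uniformly in $\mathbb C$. Consequently, the eigenvalues of $\bK$ in $\mathbb C\setminus\{0\}$ converge, with algebraic multiplicities, to the $n_o$-th roots of the nonzero numbers $\mu_{o,\alpha}$ in \eqref{eq:res}. They have no other nonzero limit points.
\item[\rm(b)] Suppose that the attracting orbits are fixed points $s_1,\dots,s_J$. Then exactly $J$ eigenvalues tend to $1$. Let $\Pi$ be the corresponding Riesz projection of $\hK_A$, and let $f\in C(X)$. As $\eps\to0$ under {\rm(R)},
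\[
\Pi f\to f(s_j)
\]
uniformly on every compact subset of $X$ contained in the basin of attraction of $s_j$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{p:det} with $Z=\Omega$, combined with Hurwitz' theorem. It also gives the count in (b), because $\mu_{o,\alpha}=1$ only if $o$ is attracting and $\alpha=0$.

Choose regular basins $U_j$ of the $s_j$ containing the given compact sets, and define $\bT'$ as in the previous proof. Proposition \ref{p:det} applies to each of its diagonal blocks. On a small circle around $1$, the resolvent of $\bT'$ is therefore $O(e^{\delta/\eps})$ for every $\delta>0$. By \eqref{eq:leak}, it differs from the resolvent of $\bT$ by an exponentially small amount. Moreover,
\[
\Pi=\frac1{2\pi i}\oint z^{-1}S(z-\bT)^{-1}\K_A\,dz .
\]
The block $\bT_{U_j}$ has a single, simple eigenvalue $\mu\to1$ inside the circle. Let $\Pi_j$ be its projection. On compact subsets of $U_j$, we obtain from \eqref{eq:loc}
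\begin{equation}\label{eq:proj}
\Pi f=\mu^{-1}S\,\Pi_j\K_Af+o(1).
\end{equation}
Proposition \ref{p:det} and Cauchy's formula also give
\[
\bT_{U_j}^n=\mu^n\Pi_j+O(e^{\delta/\eps}\varrho_1^n)
\]
for some $\varrho_1<1$. Take $n=\lceil\eps^{-3/2}\rceil$. Then the remainder tends to zero, and so does $n\lambda$. By Proposition \ref{p:reg} and the density of smooth functions,
\[
\mu^n\Pi_j\K_Af\to f(s_j),\qquad\mu^{2n}\Pi_j\K_Af\to f(s_j),
\]
uniformly on the nodes in $U_j$. The choice $f=1$ shows that $\mu^n\to1$. Hence $\Pi_j\K_Af\to f(s_j)$, and the claim follows from \eqref{eq:proj} and \eqref{eq:cons}.
\end{proof}

\begin{remark}\label{r:zero}
Theorem \ref{t:spec} is false without regularization. For $\lambda=0$, a node that is a fixed point of $A$ makes the corresponding row of $\bT$ a row of the identity matrix. If the nodes include all sinks and a fixed saddle, the eigenvalue $1$ has multiplicity greater than $J$, however dense the data are.
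\end{remark}

\section{Examples}\label{s:ex}

\subsection{Damped Duffing oscillator}
Let $A$ be the time-$\Delta t$ map of $\ddot x+\frac12\dot x-x+x^3=0$, the example used in \cite{WKR} to detect basins. Let $\Omega$ be an open sublevel set of the energy that contains the saddle. Then $A$ is admissible for a suitable $X$, and the chain recurrent set consists of two stable foci and the saddle. Let $\sigma_\pm$ be the roots of $\sigma^2+\sigma/2+2$, and let $\sigma_s<0<\sigma_u$ be the roots of $\sigma^2+\sigma/2-1$. By Theorem \ref{t:spec}, the nonzero limits of the kEDMD eigenvalues are exactly
\[
e^{\Delta t(k\sigma_++l\sigma_-)}\ \text{ (twice)},\qquad e^{\Delta t(k\sigma_s-(l+1)\sigma_u)}\ \text{ (once)},\qquad k,l\in\mathbb N_0 .
\]
The invariant subspace of the two leading eigenvalues separates the two basins.

\subsection{Van der Pol oscillator}
On a trapping region, the chain recurrent set consists of the limit cycle and possibly the source at the origin. Take $m=2$ and $\eps=Ch\log(1/h)$. On compact sets that avoid the origin, Theorem \ref{t:multi} bounds the $n$-step error for the coordinate functions by $Cn(h\log(1/h))^4$. The linear model thus keeps track of the phase for a number of steps that grows almost like $h^{-4}$.

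\section{Conclusions}\label{s:con}

A ridge penalty whose length scale is slightly above the fill distance makes kEDMD stable in the supremum norm. The growth of the prediction error is then governed by the sensitivity of the dynamics rather than by the norm of the Koopman operator on the native space. It is exponential at the Lyapunov rate for chaotic systems and linear in the basins of equilibria, cycles and tori. For finite hyperbolic recurrence, the full nonzero spectrum converges.

The results have limits. We assumed a Mat\'ern kernel of integer order, exact snapshots, $C^{2m+1}$-dynamics and a trapping region, and the constants are not explicit. The proofs do not cover Wendland kernels or pure interpolation, and by Remark \ref{r:zero} the spectral theorem cannot extend to the latter. We do not know whether the logarithm in (R) is needed, or whether the bound $1+C/\log(1/\eps)$ for the spectral radius is sharp.

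\appendix
\section{Proof of Lemma \ref{l:G}}\label{s:app}

Fix $x\in X'$ and $y\in\Omega$. Let $\Gamma$ have Fourier transform $(p(x)+(\eps^2+|\xi|^2)^m)^{-1}$. The difference $\widehat\Gamma-\widehat\Phi$ is holomorphic and $O((1+|\xi|)^{-r-2})$ in a fixed complex strip. The same holds for $\eps^{-2}(\widehat\Gamma-\widehat\Gamma_{p(x)})$. As $r\ge d+1$, the function $\Phi$ is Lipschitz, and both $\Phi$ and $\nabla\Phi$ decay exponentially. Shifting the contour gives
\[
|\Gamma(z)|+|\nabla\Gamma(z)|+\eps^{-2}|\Gamma(z)-\Gamma_{p(x)}(z)|\le Ce^{-2c|z|}.
\]

Put $u(z)=\eps^dG(x+\eps z,y)$ and $z_0=(y-x)/\eps$. The function $G(\cdot,y)$ is a finite combination of translates of $\Phi$, so $u$ is Lipschitz. From $\lambda\|G(\cdot,y)\|_{H^m}^2\le G(y,y)$ and the Sobolev embedding, we get $\|u\|_\infty\le C\eps^{d-r}$. With $\mathfrak m=\eps^{-d}\sum_iw_i\delta_{(x_i-x)/\eps}$, the reproducing property reads $(\eps^2-\Delta)^mu+u\,\mathfrak m=\delta_{z_0}$. Hence
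\begin{equation}\label{eq:fix}
u=\Gamma(\cdot-z_0)+v,\qquad v=\Gamma*\big(u\,(p(x)\,dz-\mathfrak m)\big).
\end{equation}

We use the weighted norms $|u|_0=\operatorname{ess\,sup}e^{-c|z|}|u(z)|$ and $|u|_1=|u|_0+|\nabla u|_0$. Let $\rho>0$ be small, so that $B(x,2\rho)\subset\Omega$, and let $h\le\rho/2$. We split the integral defining $v$ into the rescaled cells whose nodes lie in $B(x,\rho)$, and the rest.

The rest is supported in $|z|\ge\rho/(2\eps)$, and $\mathfrak m$ has bounded mass on unit balls. Its contribution to $|v|_1$ is thus at most
\[
C\eps^{d-r}e^{-c\rho/(2\eps)}\le C_\rho\,\eps e^{-c'|z_0|}=:\tau,
\]
where $c'=c\rho/(4\operatorname{diam}\Omega)$.

On each of the retained cells, we first replace $p(x)$ by $p(x+\eps z)$, with an error $O(\rho)$. We then freeze the product of $\Gamma$ and $u$ at the node, which moves its argument by at most $\eta$. By \eqref{eq:cells}, the frozen terms cancel. For $\nabla v$ we simply bound the two measures separately. This gives
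\[
|v|_0\le C(\rho+\eta)|u|_1+\tau,\qquad|\nabla v|_0\le C|u|_0+\tau,
\]
with $C$ independent of $\rho$. We now fix $\rho$ small. For small $\eta$, \eqref{eq:fix} yields $|u|_1\le Ce^{-c'|z_0|}$, which is the second estimate of the lemma.

For the first estimate, we evaluate $v$ at $z=0$ and use $|p(x)-p(x+\eps z)|\le C\eps|z|$ in place of the bound $O(\rho)$. This gives
\[
|v(0)|\le C\eta|u|_1+\tau\le C\eta e^{-c'|z_0|}.
\]
Since $u(0)=\Gamma(z_0)+v(0)$, the proof is complete.\qed

\end{document}
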